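# A Smaller Linear Program for Optimal Strategies of the Blotto Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Colonel Blotto game, two players divide at most $N$ troops each among $K$ battlefields. The smallest known linear program (LP) for its optimal strategies, due to Behnezhad, Dehghani, Derakhshan, HajiAghayi and Seddighin, has size $\Theta(N^2K)$.

We give a random LP of size $\tilde O(N^2+NK)$ that yields an exactly optimal strategy with high probability, for arbitrary battlefield payoffs. We prove that this size is optimal up to logarithmic factors, and we derive a faster high-accuracy algorithm.

For $c\ge2$ resource types, we describe the entire polytope of optimal strategies, with no probability of error, using $\tilde O(N^{2c}+N^{c+1}K)$ constraints. This disproves an earlier claim that $\Omega(N^{2c}K)$ constraints are necessary.

## 1 Introduction

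A campaign must assign its staff to districts before it learns what its rival will do. The same problem faces a firm dividing an advertising budget among markets, or a defender placing guards at many sites. In each case both the budget and the number of contests can be large. Any one contest may receive most of the budget, but only a few can receive a large share at the same time. We use this fact to compute optimal plans with a smaller program.

**Colonel Blotto Game.** Borel [6] introduced the standard model of such competition. Two players simultaneously allocate troops, and the payoff is a sum over the battlefields. Roberson [16] solved the continuous game with identical battlefields, and Hart [13] solved several discrete cases. Ahmadinejad et al. [1] gave the first polynomial-time algorithm for the general discrete game, using the ellipsoid method. Behnezhad et al. [3] then represented strategies as flows in a layered graph and obtained an LP of size $\Theta(N^2K)$.

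To our knowledge this is still the smallest exact LP, and recent work continues to use its graph [5]. Beaglehole et al. [2] and, for the continuous game, Bichler and Ghosh [4] compute approximate equilibria in time polynomial in $1/\varepsilon$.

We reduce the size to
$$O\big((NK+N^2\log^2K)\log(NK)\big),$$
which saves a factor of $\min(N,K)$ up to logarithms. If $K\ge N^{1+\gamma}$ for a constant $\gamma>0$, the size is $O(NK)$, linear in the dimension of the strategy space. The structure of our LP is drawn at random, independently of the payoffs. With high probability it finds an exactly optimal strategy, and it can maximize any prescribed linear function over the optimal strategies. Equilibria can be verified, so the resulting algorithm is Las Vegas.

We show that every LP with this guarantee has size $\Omega(N^2/\log^2N+NK)$ when $K\ge3$. We also compute $\varepsilon$-optimal strategies in $\tilde O((N^2+NK)N^{1.69}\log(1/\varepsilon))$ expected arithmetic operations.

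For the game with $c$ resource types, [3] states that the extension complexity is $\Theta(N^{2c}K)$. We show that it is $\tilde O(N^{2c}+N^{c+1}K)$ for every $c\ge2$, and that it is $\tilde\Theta(N^{2c})$ when $3\le K\le N^{c-1}$. For one resource our improvement uses randomness. We leave open whether all optimal strategies can then be described at once by $o(N^2K)$ constraints.

Several ingredients come from earlier work. The passage from a dynamic program to an LP is due to Martin, Rardin and Campbell [14]. Random partitions were used for subset sum by Bringmann [7], for knapsack by Cygan et al. [9], and for multiple-choice knapsack by Zhou [19] and Vaughn [17]. Vaughn's random merge tree, whose tables are truncated to windows, is the closest to ours. We instead bound the *product* of the two amounts being merged, which lets one tree handle allocations of all scales.

## 2 Preliminaries

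There are $K\ge2$ battlefields, indexed by $[K]$. Players A and B have $A\le N$ and $B\le N$ troops, where $N\ge2$. An *allocation* of $n$ troops is a vector $x\in\mathbb Z_{\ge0}^K$ with sum $n$. We write $x(S)=\sum_{i\in S}x_i$. When the players choose $x$ and $y$, player B pays $\sum_iU_i(x_i,y_i)$ to player A. The tables $U_i$ are arbitrary.

Following [1], we represent a mixed strategy by its marginals: $\hat x_{i,a}$ is the probability of placing $a$ troops on battlefield $i$. Let $P(n)$ be the convex hull of the marginal vectors of all allocations of $n$ troops. Thus $P(A)\subseteq[0,1]^m$, where $m=K(A+1)$. The payoff of $\hat x$ against an allocation $y$ is
$$U(\hat x,y)=\sum_{i,a}U_i(a,y_i)\,\hat x_{i,a}.$$
Let $\varphi(\hat x)=\min_yU(\hat x,y)$. The value $v$ of the game is the maximum of $\varphi$ on $P(A)$, and $\mathcal P_A$ is the set of maximizers. The usual knapsack recursion evaluates $\varphi$ in $O(N^2K)$ operations.

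The *size* of an LP is its number of variables and constraints. The *extension complexity* $\operatorname{xc}(Q)$ is the least number of inequalities describing a polyhedron that projects linearly onto $Q$. The notation $\tilde O$ hides polylogarithmic factors, and $\log$ has base 2.

## 3 LP Formulation

The optimal strategies of A are the optimal solutions of
$$\max u\quad\text{s.t.}\quad \hat x\in P(A),\qquad U(\hat x,y)\ge u\ \text{ for every allocation $y$ of B}.\tag{1}$$
The layered graph of [3] encodes every allocation of both players, and spends $\Theta(N^2)$ edges on each battlefield to do so. We will encode only some of the allocations.

For sets $X$ and $Y$ of allocations of A and B, the *restricted program* $R(X,Y)$ is (1) with two changes: $\hat x$ must be a mixture of members of $X$, and only the constraints with $y\in Y$ are kept. The next lemma says that few allocations matter. It is the small-witness principle familiar from Clarkson's algorithm [8], applied to both players.

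**Lemma 3.1.** *Order the points $(u,\hat x)$ lexicographically by a list of linear functions that together determine the point. Suppose (1) has a largest feasible point $z^*$. Then there are sets $X^*,Y^*$ with $|X^*|+|Y^*|\le2m+3$ such that $z^*$ is the largest feasible point of $R(X,Y)$ whenever $X\supseteq X^*$ and $Y\supseteq Y^*$.*

**Proof.** By Carathéodory's theorem, the strategy in $z^*$ is a mixture of a set $X^*$ of at most $m+1$ allocations.

Let $Z$ be the set of points of $\mathbb R\times P(A)$ that are larger than $z^*$. This set is convex. It has no point in common with all of the finitely many half-spaces $H_y=\{(u,\hat x):U(\hat x,y)\ge u\}$. By Helly's theorem in $\mathbb R^{m+1}$, there is a set $Y^*$ of at most $m+2$ allocations with $Z\cap\bigcap_{y\in Y^*}H_y=\emptyset$.

If $X\supseteq X^*$, then $z^*$ is feasible for $R(X,Y)$. If $Y\supseteq Y^*$, no larger point is feasible. ∎

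We call the members of $X^*$ and $Y^*$ *witnesses*. We never need to find them. It is enough to build a small random structure that contains each fixed allocation with high probability.

## 4 Main Results

We describe an allocation by repeatedly dividing a set of battlefields, together with its troops, into two parts.

**Definition 4.1 (Split System).** For a player with $n$ troops, a *state* is a pair $(S,a)$ with $\emptyset\ne S\subseteq[K]$ and $0\le a\le n$. It is a *leaf* if $|S|=1$. The *root* is $([K],n)$. A *split* $(S,a;T,b)$ consists of two states with $S\cap T=\emptyset$ and $a+b\le n$. These states are its *children*, and $(S\cup T,a+b)$ is its *parent*. A *split system* is a set of splits.

**Definition 4.2 (Derivation).** A *derivation* of an allocation $x$ in a system $\mathcal E$ is a binary tree that recursively partitions $[K]$ into singletons, such that $(S,x(S);T,x(T))\in\mathcal E$ for every pair of siblings $S,T$. If there is one, $x$ is *derivable*.

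Given systems $\mathcal E_A$ and $\mathcal E_B$, introduce a variable $F_e$ for each $e\in\mathcal E_A$. Let $\operatorname{out}(\sigma)$ be the sum of $F_e$ over the splits with parent $\sigma$, and $\operatorname{in}(\sigma)$ the sum over the splits with child $\sigma$. Introduce a potential $D_\sigma$ for each state of B. We use only roots, leaves and states that occur in a split. Our LP maximizes $u$ subject to the membership constraints
$$
\begin{aligned}
F_e&\ge0&&\text{for } e\in\mathcal E_A,\\
\operatorname{out}(\sigma)&=\operatorname{in}(\sigma)+\mathbf 1[\sigma\text{ is the root}]&&\text{for non-leaf states $\sigma$ of A},\\
\hat x_{i,a}&=\operatorname{in}(\{i\},a)&&\text{for all } i,a,
\end{aligned}\tag{2a}
$$
and the payoff constraints
$$
\begin{aligned}
D_{\{i\},b}&=\textstyle\sum_aU_i(a,b)\,\hat x_{i,a}&&\text{for all } i,b,\\
D_{S\cup T,a+b}&\le D_{S,a}+D_{T,b}&&\text{for }(S,a;T,b)\in\mathcal E_B,\\
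u&\le D_{[K],B}.
\end{aligned}\tag{2b}
$$
Its size is $O(|\mathcal E_A|+|\mathcal E_B|+NK)$. The following lemma is an instance of the method of [14].

**Lemma 4.3.** *Let $X$ and $Y$ be the sets of allocations derivable in $\mathcal E_A$ and $\mathcal E_B$, and suppose both are nonempty. The projection of (2) onto $(u,\hat x)$ is the feasible region of $R(X,Y)$.*

**Proof.** The indicator vector of the splits in a derivation satisfies (2a). Hence every mixture of $X$ is obtained.

Conversely, let $F$ satisfy (2a). Start at the root. At a non-leaf state $\sigma$, choose a split $e$ with parent $\sigma$ with probability $F_e/\operatorname{out}(\sigma)$, and continue from both children. A state occurs at most once in a run. Downward induction on the size of its set therefore shows that $\sigma$ is reached with probability $\operatorname{in}(\sigma)+\mathbf 1[\sigma\text{ is the root}]$, and that $e$ is used with probability $F_e$. In particular, no non-leaf state with $\operatorname{out}(\sigma)=0$ is reached. The process samples a member of $X$, and its marginals are $\hat x$.

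Now fix $\hat x$, which fixes the leaf potentials. Apply what we just proved to $\mathcal E_B$. It shows that $\min_{y\in Y}U(\hat x,y)$ is the minimum of $\sum_{i,b}D_{\{i\},b}\operatorname{in}(\{i\},b)$ over the flows in $\mathcal E_B$. The dual of this LP maximizes $D_{[K],B}$ subject to the middle line of (2b). By strong duality, (2b) can be satisfied exactly when $u\le\min_{y\in Y}U(\hat x,y)$. ∎

It remains to choose the splits. Fix a parameter $\lambda\ge1$.

**Definition 4.4 (Thin Split).** A *cut* is a pair $(S,T)$ of disjoint nonempty sets of battlefields, together with an integer *depth* $d\ge0$. A split $(S,a;T,b)$ of this cut is *thin* if
$$ab\le\lambda N^22^{-d}.$$

**Lemma 4.5.** *A cut of depth $d$ has at most $2N+1+(1+d)\lambda N^22^{-d}$ thin splits.*

**Proof.** At most $2N+1$ pairs have $ab=0$. Put $H=\lambda N^22^{-d}$. If $H\ge N^2$, there are at most $H$ other pairs. Otherwise their number is at most
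$$\sum_{a=1}^N\min(N,H/a)\le\int_0^N\min(N,H/s)\,ds=H+H\ln(N^2/H)\le(1+d)H.\qquad∎$$

To *halve* a set of size $s\ge2$, partition it uniformly at random into parts of sizes $\lceil s/2\rceil$ and $\lfloor s/2\rfloor$. Two given elements are separated with probability
$$\frac{2\lceil s/2\rceil\lfloor s/2\rfloor}{s(s-1)}\ge\frac12.$$
A *random tree* is obtained by halving $[K]$ recursively. Each internal node gives a cut, whose depth is the depth of that node. All these depths are less than $\lceil\log K\rceil$.

**Lemma 4.6.** *A fixed allocation of at most $N$ troops is derivable from the thin splits of a random tree with probability at least $1-1/(2\lambda)$.*

**Proof.** Let $C_d$ be the sum of $x_ix_j$ over the pairs $i<j$ that lie in a common node of depth $d$. Then $C_0\le N^2/2$. Given the tree down to depth $d$, each such pair stays together with probability at most $1/2$. Hence $2^dC_d$ is a nonnegative supermartingale, and the maximal inequality gives
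$$\Pr\big[\max_d2^dC_d>\lambda N^2\big]\le\frac{C_0}{\lambda N^2}\le\frac1{2\lambda}.$$
Outside this event, every cut $(S,T)$ of depth $d$ satisfies $x(S)x(T)\le C_d\le\lambda N^22^{-d}$. ∎

**Theorem 4.7.** *Let $0<\delta\le1/2$. From $A,B,K,\delta$ alone one can draw split systems for which (2) has size*
$$O\big((NK+N^2\log^2K)\log(NK/\delta)\big)$$
*and has the following properties.*

1. *Every feasible $\hat x$ is a valid strategy.*
2. *Fix any payoffs and any $g\in\mathbb R^m$. With probability at least $1-\delta$, the feasible point that lexicographically maximizes $(u,\,g\cdot\hat x,\,\hat x)$ has $u=v$, and its strategy lies in $\mathcal P_A$ and maximizes $g\cdot\hat x$ there.*

*If $K\ge N^{1+\gamma}$ for a constant $\gamma>0$, size $O(NK)$ suffices for $\delta=1/K$.*

**Proof.** Draw
$$t=\left\lceil\frac{\log((2m+3)/\delta)}{\log(2\lambda)}\right\rceil$$
independent random trees, and give each player all their thin splits. An allocation that uses a single battlefield is always derivable, so Lemma 4.3 applies. This proves the first property.

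A tree has $K-1$ cuts, of which at most $2^d$ have depth $d$. By Lemma 4.5, the size of (2) is $O(t(NK+\lambda N^2\log^2K))$.

The witnesses of Lemma 3.1 do not depend on the trees. By Lemma 4.6, the probability that some witness is not derivable is at most $(2m+3)(2\lambda)^{-t}\le\delta$. If all are derivable, Lemmas 3.1 and 4.3 show that (1) and (2) have the same lexicographic maximum. This proves the second property.

Taking $\lambda=1$ gives the first size bound. If $K\ge N^{1+\gamma}$, take $\lambda=\sqrt{K/N}\ge K^{\gamma/(2+2\gamma)}$. Then $t=O(1)$ and $\lambda N^2\log^2K=NK(\log^2K)/\lambda=O(NK)$. ∎

For rational data, the lexicographic maximum is found by one ordinary LP. Its objective is $u+\eta\,g\cdot\hat x+\sum_{j=1}^m\eta^{j+1}\hat x_j$, for a sufficiently small $\eta$ of polynomial bit length. The proof of Lemma 4.3 shows how to play the resulting strategy.

To remove the error probability, solve the program for both players with $\delta=1/4$, and evaluate each strategy against a best response. The two resulting payoffs to A agree exactly when both strategies are optimal. If they differ, draw again. The expected number of rounds is at most two.

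## 5 Lower Bound

Behnezhad et al. [3] state that $\operatorname{xc}(\mathcal P_A)=\Omega(N^2K)$ in the worst case. Their proof uses the nonnegativity of edge flows as rows of a slack matrix. Edge flows are in general not linear functions of the marginals, so that argument bounds the flow polytope and not its projection. We prove a bound for the marginals themselves, and it holds even if half of the allocations are omitted.

Let $K\ge3$, $I=\{0,\dots,\lfloor N/2\rfloor\}$ and $n=|I|$. Identify $(a,b)\in I^2$ with the marginal vector of the allocation $(a,b,N-a-b,0,\dots,0)$.

**Lemma 5.1.** *If a polytope $Q\subseteq P(N)$ contains a set $E\subseteq I^2$ with $|E|\ge n^2/2$, then $\operatorname{xc}(Q)=\Omega(n^2/\log^2n)$.*

**Proof.** Let $n$ be large and $L=\lceil50\log n\rceil$. Suppose $Q$ has an extension with $r\le n^2/(8L^2)$ inequalities. By adding equations, we may assume that battlefields $4,\dots,K$ are empty throughout $Q$.

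As in Yannakakis's theorem [18], fix a preimage of each point of $E$, and let $f_1,\dots,f_r:E\to\mathbb R_{\ge0}$ be the slacks of the inequalities at these preimages. By Farkas's lemma, every affine function that is nonnegative on $Q$ agrees on $E$ with a nonnegative combination of $1,f_1,\dots,f_r$.

For $z\in I$ and $Y\subseteq\mathbb Z$, consider
$$s(a,b)=\mathbf 1[b\ne z]+\mathbf 1[a\in Y]-\mathbf 1[a+b-z\in Y].$$
Since $a+b=N-x_3$, each term depends on one battlefield, so $s$ is linear in the marginals. It is nonnegative on every allocation to the first three battlefields, and hence on $Q$. It vanishes if $b=z$, and also if $a\notin Y$ and $a+b-z\in Y$. Call $f_l$ *usable* if it vanishes at every zero of $s$ in $E$. Only usable functions can occur in the combination that represents $s$.

*Choosing a line.* View $(a,b)$ as an edge from a left vertex $a$ to a right vertex $a+b$. The support of $f_l$ is then a bipartite graph $G_l$. Call $f_l$ *wide* if $G_l$ has a matching of size $L$. Otherwise call it *narrow*, and fix a vertex cover of $G_l$ of size less than $2L$. Each edge of a narrow graph has one of three types:

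1. its left end is in the cover;
2. it is not of type 1, and its right end has degree greater than $L$ in $G_l$;
3. it is of neither type.

A narrow graph has at most $2L^2$ edges of type 3. Let $E'$ consist of the points of $E$ that have type 3 in no narrow graph. Then $|E'|\ge n^2/4$.

Put $I_a=\{b:(a,b)\in E'\}$, and let $r_a$ count the covers containing the left vertex $a$. For large $n$,
$$\sum_a(r_a+1)\le2Lr+n\le|E'|/16.$$
We can therefore fix $a$ with $|I_a|\ge16(r_a+1)$. Let $V$ be the space of functions on $I_a$ spanned by $1$ and the $r_a$ corresponding functions $f_l(a,\cdot)$.

*Choosing an inequality.* Draw $z$ uniformly from $I_a$. Put $a$ in $Y$, and put every other integer in $Y$ independently with probability $1/2$. Let $W=\{b\in I_a:a+b-z\in Y\}$. We bound the probabilities of two events, conditioning on $z$.

The first is that a given wide function is usable. This is impossible if an edge $(a',b')$ of its matching has $b'=z$. Otherwise the matching gives $L$ pairs $\{a',a'+b'-z\}$ of distinct integers, and each integer lies in at most two pairs. We can select $(L-2)/3$ or more disjoint pairs that avoid $a$. Independently, each gives a zero of $s$ with probability $1/4$. The function is thus usable with probability at most $(3/4)^{(L-2)/3}$.

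The second is that a given narrow function is usable and a given type 2 edge $(a,b)$ of its graph has $b\in W$. In that case $a+b-z\in Y$, so all left neighbors of $a+b$ must lie in $Y$. At least $L$ of them differ from $a$, so this has probability at most $2^{-L}$.

For large $n$ we have $r(3/4)^{(L-2)/3}+rn2^{-L}\le1/2$. So with probability at least $1/2$, none of these events occurs. Then every usable function that is nonzero somewhere on $\{a\}\times W$ is one of the $r_a$ functions defining $V$. On $W$ we have $s(a,b)=\mathbf 1[b\ne z]$. Hence $V$ contains a function equal to $1$ at $z$ and to $0$ on $W\setminus\{z\}$. In this case we say that $z$ is *isolated* in $W$.

*Counting dimensions.* By linear independence, any set $W$ has at most $\dim V$ isolated elements. The pair $(z,W)$ is uniform among the $|I_a|2^{|I_a|-1}$ pairs with $z\in W\subseteq I_a$. So $z$ is isolated with probability at most $2\dim V/|I_a|\le1/8$, a contradiction. ∎

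**Theorem 5.2.** *Let $K\ge3$ and $A=N$. Any random LP of size at most $s$ that has the two properties in Theorem 4.7 with $\delta=1/2$ satisfies*
$$s=\Omega(N^2/\log^2N+NK).$$
*This holds even if the LP may depend on the payoffs, provided its constraints do not depend on $g$.*

**Proof.** Take all payoffs to be zero, so that $\mathcal P_A=P(N)$. Let $Q\subseteq P(N)$ be the projection of the feasible region. Each allocation is the unique maximizer of some $g$, so it lies in $Q$ with probability at least $1/2$. Some outcome of $Q$ therefore contains half of $I^2$, and Lemma 5.1 gives the first term.

For $i\ge2$ and $1\le a\le N$, place $a$ troops on battlefield $i$ and the rest on battlefield 1. These $(K-1)N$ marginal vectors are linearly independent, and some outcome of $Q$ contains half of them. Since $\operatorname{xc}(Q)\ge\dim Q$, this gives the second term. ∎

## 6 Multi-Resource Colonel Blotto

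Now let each player have a constant number $c\ge2$ of resource types, with at most $N$ units of each. Budgets and the amounts $x_i,a,b$ become vectors in $\{0,\dots,N\}^c$, and $m\le K(N+1)^c$. Lemmas 3.1 and 4.3 hold with the same proofs.

Write $|a|$ for the sum of the coordinates of $a$. Call a split of depth $d$ thin if
$$|a||b|\le H:=\lambda(cN)^22^{-d}.$$
There are $O(N^c)$ splits with $a=0$ or $b=0$. By the proof of Lemma 4.5, the other thin splits have at most $(1+d)H$ possible pairs $(|a|,|b|)$. Each such pair comes from $O((|a||b|)^{c-1})=O(H^{c-1})$ splits. So the number of thin splits of a cut is
$$O\big(N^c+(1+d)\lambda^cN^{2c}2^{-cd}\big).\tag{3}$$

**Theorem 6.1.** *With $c\ge2$ resources, the two properties in Theorem 4.7 can be achieved with size $O((N^{2c}+N^cK)\log(NK/\delta))$. If $K\ge3$ and A has $N$ units of each resource, they require size $\Omega(N^{2c}/\log^2N+N^cK)$.*

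**Proof.** Take $\lambda=1$ and apply Lemma 4.6 to the numbers $|x_i|$, whose sum is at most $cN$. The series $\sum_d(1+d)2^{(1-c)d}$ converges, so by (3) a tree has $O(N^cK+N^{2c})$ thin splits. The upper bound now follows as in Theorem 4.7.

For the lower bound, repeat Section 5 with $I=\{0,\dots,\lfloor N/2\rfloor\}^c$ and $Y\subseteq\mathbb Z^c$. The proof of Lemma 5.1 only adds and subtracts amounts, so it is unchanged. The dimension argument now uses $(K-1)((N+1)^c-1)$ vectors. ∎

The second term of (3) decays fast enough that we can afford $2^d$ different partitions at depth $d$. This is enough to derive all allocations at once.

Put $k=\lceil\log K\rceil$ and $h=\min(k,\lceil\log N\rceil)$.

**Definition 6.2 (Branching Family).** Level 0 of a *branching family* is the partition $\{[K]\}$. Each partition at level $d<h$ has two children. Each child is obtained, independently, by halving every part that is not a singleton. Level $d$ thus has $2^d$ partitions, counted with multiplicity.

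**Lemma 6.3.** *Let $\Lambda=(k+1)\ln(ekK^2)$. With probability at least $1/2$, every two battlefields share a part in at most $\Lambda$ partitions of each level.*

**Proof.** Fix two battlefields, and let $Z_d$ count the partitions at level $d$ in which they share a part. Given level $d$, the variable $Z_{d+1}$ is a sum of $2Z_d$ independent indicators, each of mean at most $1/2$. For $\theta=1/(d+2)$,
$$\mathbb E\big[e^{\theta Z_{d+1}}\mid\text{level }d\big]\le\Big(\frac{1+e^\theta}2\Big)^{2Z_d}\le e^{(\theta+\theta^2/4)Z_d}\le e^{Z_d/(d+1)}.$$
Since $Z_0=1$, induction gives $\mathbb E\,e^{Z_d/(d+1)}\le e$. Hence $\Pr[Z_d>\Lambda]\le1/(kK^2)$. Take a union bound over all pairs and over $1\le d\le h$. ∎

This property does not involve the payoffs, and it can be checked in polynomial time.

**Theorem 6.4.** *For $c\ge2$ there are split systems of size*
$$O\big((N^{2c}+N^{c+1}K)\log^{3c+2}K\big)$$
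*in which every allocation is derivable. Consequently $\operatorname{xc}(\mathcal P_A)$ satisfies this bound for all payoffs.*

**Proof.** Fix a family as in Lemma 6.3, and let $\lambda=(k+1)\Lambda=O(k^3)$. Each halving of a part at level $d<h$ gives a cut of depth $d$. Complete every part at level $h$ to a binary tree arbitrarily, and assign depth $h$ to all of these further cuts. Take the thin splits of all the cuts.

Fix an allocation $x$, and follow a uniformly random branch of the family. Let $C_d$ be the sum of $|x_i||x_j|$ over the pairs that share a part at level $d$ of the branch. Each pair does so with probability at most $\Lambda2^{-d}$. Therefore
$$\mathbb E\sum_{d=0}^h2^dC_d\le(h+1)\Lambda(cN)^2\le\lambda(cN)^2.$$
So some branch has $C_d\le\lambda(cN)^22^{-d}$ for all $d\le h$. Every cut $(S,T)$ of depth $d$ on this branch or in its completion has $|x(S)||x(T)|\le C_d$. Thus $x$ is derivable.

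There are at most $2\cdot4^d$ cuts of depth $d<h$. By (3), these have $O(4^hN^c+k^2\lambda^cN^{2c})$ thin splits in total, and $4^h\le4NK$. Cuts of depth $h$ exist only if $h<k$, in which case $N\le2^h<2N$. There are then at most $2NK$ of them, each with $O(k\lambda^cN^c)$ thin splits. This proves the size bound.

By Lemma 4.3, program (2) with the added equation $u=v$ projects exactly onto $\mathcal P_A$. ∎

For $c=2$ and $K=N$, this gives $\tilde O(N^4)$ constraints where [3] asserts that $\Omega(N^5)$ are needed. Together with Theorem 6.1, it shows that the worst-case extension complexity is $\tilde\Theta(N^{2c})$ for $3\le K\le N^{c-1}$.

## 7 Running Time

We return to one resource. The union of several independent trees may have large treewidth, which can make the LP expensive to solve. We therefore give a variant, larger by a polylogarithmic factor, that suits the following solver. The *dual graph* of a matrix joins two rows if some column is nonzero in both.

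**Theorem 7.1 (Dong, Lee and Ye [10]; Gu and Song [12, Theorem 8.2]).** *Consider $\min\{f\cdot z:Gz=b,\ \ell\le z\le\ell'\}$, where $G$ has $n$ columns and full row rank. Suppose we are given a tree decomposition of its dual graph with bags of size at most $\tau$. Suppose also that some feasible point satisfies all the bounds with slack at least $\rho$. Let $R=\|\ell'-\ell\|_2$ and $0<\xi\le1/2$. Then a feasible point within $\xi\|f\|_2R$ of the optimal value can be found in expected time $\tilde O(n\tau^\kappa\log(R/(\rho\xi)))$.*

Here $\kappa=2$ in [10], and $\kappa=(\omega+1)/2<1.69$ in [12], where $\omega$ is the exponent of matrix multiplication.

**Definition 7.2 (Colored System).** Let $k=\lceil\log(10K^2)\rceil$, let $L\ge6$ be an integer, and put $q=kL^3$ and $\lambda=2L^2$. Give each battlefield an independent uniform $k$-bit label. Let $S_w$ be the set of battlefields whose label starts with $w$. Draw $L$ independent uniform colorings of $[K]$ with $q$ colors. For each coloring, with nonempty classes $C_1,C_2,\dots$, take

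- the cuts $(C_1\cup\dots\cup C_{j-1},\,C_j)$ for $j\ge2$, at depth 0;
- the cuts $(C_j\cap S_{w0},\,C_j\cap S_{w1})$ with both sides nonempty, at depth $|w|$.

The *colored system* consists of the thin splits of these cuts.

The labels are distinct with probability at least $0.95$. In that case the cuts of each coloring form a binary tree, with $O(q2^d)$ cuts of depth $d$. By Lemma 4.5, the system has $O(L(NK+q\lambda k^2N^2))$ splits.

**Lemma 7.3.** *For a fixed allocation $x$, the probability that the labels are distinct and $x$ is not derivable is at most $(2^k+k+1)2^{-L}$.*

**Proof.** Fix a depth $d<k$ and put $\theta=N2^{-d}$. Call $i$ *heavy* if $x_i>\theta$. For $|w|=d$, the sum $\sum_{i\in S_w}\min(1,x_i/\theta)$ has mean at most 1. By the Chernoff bound it exceeds $L$ with probability at most $2^{-L}$. Otherwise $S_w$ has at most $L$ heavy members, and its other members hold at most $L\theta$ troops.

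Call a pair $\{i,j\}$ *bad at depth $d$* if $x_ix_j>N\theta$ and the two labels share their first $d$ bits. Both members of such a pair are heavy. At most $2^{d-1}$ pairs have $x_ix_j>N\theta$. Each is bad with probability $2^{-d}$, independently for disjoint pairs. So $L$ disjoint bad pairs exist with probability at most $2^{-L}$.

Except with probability $(2^k+k)2^{-L}$, none of these events occurs at any depth. Then at each depth fewer than $L$ sets $S_w$ contain a bad pair, and each contains at most $L^2/2$. There are thus at most $kL^3/2=q/2$ bad pairs in all. A random coloring separates all of them with probability at least $1/2$. Except with probability $2^{-L}$, one of our colorings does so.

Let $(S,T)$ be a cut of the second kind for this coloring, of depth $d$. In $x(S)x(T)$, the terms with a member that is not heavy sum to at most $LN\theta$. The remaining terms sum to at most $L^2N\theta$. So $x(S)x(T)\le\lambda N^22^{-d}$. Splits of the first kind of cut are always thin, and hence $x$ is derivable. ∎

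The final proof uses two known devices: copying variables to control treewidth, as in [11], and a random perturbation in the spirit of the isolation lemma [15].

**Theorem 7.4.** *Suppose $|U_i(a,b)|\le1$ for all $i,a,b$, and let $0<\varepsilon\le1/2$. Strategies for both players, each guaranteeing the value to within $\varepsilon$, can be computed as flows in*
$$\tilde O\big((N^2+NK)\,N^\kappa\log(1/\varepsilon)\big)$$
*expected arithmetic operations.*

**Proof.** Use colored systems with the same labels and colorings for both players. Choose $L=O(\log(NK))$ so that the bound of Lemma 7.3 is at most $1/(10(2m+3))$. If two labels coincide, the attempt fails. Otherwise delete the splits that lie in no derivation, using one upward and one downward pass.

Let $M=\lceil60m/\varepsilon\rceil$ and $\eta=\varepsilon/(2KM)$. Draw the entries of $g\in\mathbb R^m$ independently and uniformly from $\{\eta,2\eta,\dots,M\eta\}$. In (2), substitute $D_{[K],B}$ for $u$, and maximize $u+g\cdot\hat x$ to additive error $\eta/M$.

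*Accuracy.* Let $\psi(\hat x)$ be the minimum payoff against derivable allocations. Let $\Phi(g)$ be the maximum of $\psi(\hat x)+g\cdot\hat x$ over mixtures of derivable allocations. Put
$$\Delta_j=\Phi(g+\eta e_j)+\Phi(g-\eta e_j)-2\Phi(g)\ge0.$$
If $\hat x$ is within $\eta/M$ of optimal, then $\Phi(g\pm\eta e_j)\ge\Phi(g)-\eta/M\pm\eta\hat x_j$. So any two such points differ in coordinate $j$ by at most $\Delta_j/\eta+2/M$.

Raising $g_j$ by $\eta$ raises $\Phi$ by an amount in $[0,\eta]$. The sum of $\Delta_j$ over the $M$ values of $g_j$ therefore telescopes to at most $\eta$, so $\mathbb E\Delta_j\le\eta/M$. Since $3m/M\le\varepsilon/20$, Markov's inequality shows that with probability at least $0.9$ all these points are within $\ell_1$-distance $\varepsilon/2$ of each other.

Apply Lemma 3.1 to the order $(u+g\cdot\hat x,\hat x)$, and let $\hat x^*$ be the strategy in $z^*$. Since $0\le g\cdot\hat x\le\varepsilon/2$ on $P(A)$, we have $\varphi(\hat x^*)\ge v-\varepsilon/2$. If all witnesses are derivable, $\hat x^*$ is also optimal for our LP. The function $\varphi$ is 1-Lipschitz in $\ell_1$. So with probability at least $1-0.05-0.1-0.1=3/4$, the output satisfies $\varphi(\hat x)\ge v-\varepsilon$.

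*Standard form.* Add a slack variable to the inequality of each split of B. Impose the bounds $F_e\in[0,2]$, $\hat x_j\in[-1,2]$ and $|D_\sigma|\le3K^2$, and keep the slacks in $[0,10K^2]$. The optimum is unchanged, because we may take $D_\sigma$ to be the least payoff of a completion of $\sigma$, which lies in $[-K,K]$.

For an interior point, average one derivation through each split of A, and set $D_{S,b}=-2|S|^2$ for $|S|\ge2$. This gives $\rho\ge1/|\mathcal E_A|$.

List the conservation rows by decreasing $|S|$, followed by the marginal rows, the leaf-potential rows and the split rows. Each row contains a variable absent from all earlier rows, so the matrix has full row rank.

*Treewidth.* Let $J_w\subseteq[0,1)$ be the half-open dyadic interval of the string $w$. Call a nonempty set *live at* $p\in[0,1)$ if, for some coloring, it has one of the forms

- $C_j$ or $C_1\cup\dots\cup C_j$;
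- $C_j\cap S_{w0}$ or $C_j\cap S_{w1}$, with $p\in J_w$.

At each point, $O(Lqk)$ sets are live. The points where a given set $S$ is live form an interval $J(S)$, because the relevant dyadic intervals are nested. The three sets of a split are live together on an interval of positive length.

Assign the interval $J(S)$ to the conservation, marginal or leaf-potential row of each state $(S,a)$. To the row of each split of B, assign a point of its own at which its three sets are live.

Suppose a potential occurs in split rows at the points $p_1<p_2<\cdots$. Replace these occurrences by copies $D^1,D^2,\dots$, and use $D^1$ for any other occurrence. Add the equations $D^j=D^{j+1}$, with intervals $[p_j,p_{j+1}]$. This preserves full row rank and the interior point, and increases the size by a constant factor.

Rows that share a variable now have intersecting intervals. Each point lies in $O(N)$ intervals per live set, and belongs to at most one split row. Sweeping across $[0,1)$ therefore gives a path decomposition of the dual graph with bags of size $\tilde O(N)$.

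There are $\tilde O(N^2+NK)$ variables. The quantities $R$, $1/\rho$, $M/\eta$ and the norm of the objective are polynomial in $NK/\varepsilon$. So Theorem 7.1 gives the stated time for one attempt.

Finally, make an attempt for each player with $\varepsilon/2$ in place of $\varepsilon$. Evaluate both strategies against best responses in $O(N^2K)$ operations, and accept if the two payoffs to A differ by at most $\varepsilon$. The value lies between them, so every accepted pair is correct. A round is accepted with probability at least $1/2$. ∎

With the $\Theta(N^2K)$ variables of the layered program and the same width, Theorem 7.1 gives a bound larger by a factor of $\min(N,K)$, up to logarithms. These comparisons are asymptotic, and we have not run experiments.
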